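\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\cM}{\mathcal M}
\newcommand{\fE}{\mathfrak E}
\newcommand{\ls}{\lesssim}

\begin{document}
\begin{center}
{\large\bf A short proof of the uniform estimates and the low Mach and low Froude number limit for a 1-D viscous gas with a vacuum free boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ou proved that the vacuum free boundary problem for the one-dimensional compressible Navier--Stokes equations with gravity has global strong and classical solutions for large ill-prepared data, with bounds and decay rates that are uniform in the Mach and Froude numbers. We give a short proof. One Lyapunov functional, with a weight adapted to the relaxation rate of each particle, yields the decay. Derivatives are then estimated by two elementary linear inequalities, and the solution is constructed by a contraction for the acceleration. The argument also improves some of the rates and extends the classical theory from adiabatic exponents $1<\gamma<3/2$ to $1<\gamma<3$.
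\end{abstract}

\section{Introduction}

Consider a column of viscous isentropic gas that rests on a wall at $y=0$ and meets the vacuum at $y=\Gamma(t)$. If the Mach and Froude numbers both equal $\e\in(0,1]$, and viscosity and gravity are normalized to one, the density $\rho$ and the velocity $u$ satisfy
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+(\rho u)_y=0,\qquad (\rho u)_t+(\rho u^2)_y+\e^{-2}(\rho^\gamma)_y=u_{yy}-\e^{-2}\rho,\qquad 0<y<\Gamma(t),\\
&u(0,t)=0,\qquad (\e^{-2}\rho^\gamma-u_y)(\Gamma(t),t)=0,\qquad \dot\Gamma(t)=u(\Gamma(t),t).
\end{aligned}\right.
\end{equation}
Here $\gamma>1$, and initially $\rho^{\gamma-1}$ vanishes like the distance to the free boundary.

On fixed domains, the limit $\e\to0$ was justified for weak solutions by Masmoudi \cite{Mas} and Feireisl et al.\ \cite{FMNS}, and recently for local strong solutions away from vacuum by Ou and Wang \cite{OW}. For fixed $\e$, Okada \cite{Ok} obtained global weak solutions of \eqref{euler} and their convergence to equilibrium. Zeng \cite{Ze} studied global smoothness up to a vacuum boundary. Decay rates for small data were found by Ou and Zeng \cite{OZ} for degenerate viscosity and by Luo, Xin and Zeng \cite{LXZ} for gaseous stars. Ou \cite{Ou} then treated \eqref{euler} with large data, obtaining global classical solutions and decay rates uniformly in $\e$. We know of no other proof of that theorem, and our purpose is to give a simpler one.

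The difficulty is that a particle relaxes to equilibrium at a rate proportional to its hydrostatic pressure $P$, which vanishes at the free boundary. In \cite{Ou} the decay is reached in stages. Multipliers with powers of the density and powers of $1+t$ are used in turn, and are linked by weighted Hardy inequalities and by interpolation between weighted norms, with cases according to the size of $\gamma$. The process is repeated for the derivatives, and existence comes from a finite difference scheme. We replace these steps by three observations.

\begin{enumerate}
\item The single weight $\phi=P^{-b}(1+\delta Pt)^{1+b}$ dominates all the products of powers of $P$ and $1+t$ that are needed, while $\phi_t\le2\delta P\phi$ is absorbed by the damping. One Lyapunov functional therefore gives the final rates directly.
\item The time derivatives of the velocity solve the same linear parabolic equation, with different sources. Likewise, the scaled space derivatives of the logarithm of the Jacobian solve the same linear ODE along each particle path. All derivative estimates come from two linear inequalities, each applied twice.
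\item The acceleration determines the Jacobian through a linear ODE. With the acceleration as the unknown, existence and uniqueness follow from a contraction.
\end{enumerate}

Several ingredients are borrowed. The Lagrangian formulation and the energies are those of \cite{Ou}. Our functional contains the logarithmic multiplier of \cite{Ou}, which was motivated by \cite{LXZ}, with $\phi$ in place of a power of the density. Reading the integrated momentum equation as an ODE goes back to Kazhikhov and Shelukhin \cite{KS} and is also used in \cite{Ou}; the barrier argument in Lemma \ref{basic} is of the type used by Zlotnik \cite{Zl}. For earlier Lyapunov functionals for viscous gases, see \cite{SZ,ZD}. Weights of the form $(1+\delta\cdot\mathrm{rate}\cdot t)^n$ are familiar in kinetic theory, where the rate depends on the frequency; see for instance \cite{DYZ}. Apart from elementary analysis, the only result we quote is Lions' theorem on linear parabolic equations.

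Section 2 states the results, and Section 3 introduces the linear problem and the weight. Section 4 contains the uniform estimates, Section 5 the limit $\e\to0$, and Section 6 the local existence. An appendix, which the proofs do not use, justifies three corrections to the statements of \cite{Ou}. All references to \cite{Ou} are to the arXiv version.

\medskip
\noindent{\bf Notations.} We write $I=(0,1)$, $\|\cdot\|=\|\cdot\|_{L^2(I)}$ and $\|\cdot\|_\infty=\|\cdot\|_{L^\infty(I)}$. An integral without limits is taken over $I$ with respect to $x$.

\section{Lagrangian reformulation and main results}

As in \cite{Ou}, the steady state with the same mass $M$ as the data is normalized to occupy $I$. Its density is
\[
\br(x)=[\theta(1-x)]^{1/(\gamma-1)},\qquad \theta:=\frac{\gamma-1}{\gamma}.
\]
Let $\eta(x,t)$ be the position of the particle that has the mass $\int_0^x\br$ below it, and let $v=\eta_t$. Then $\rho(\eta,t)=\br/\eta_x$, $u(\eta,t)=v$, $\Gamma(t)=\eta(1,t)$, and \eqref{euler} becomes
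\begin{equation}\label{lag}
\left\{\begin{aligned}
&\eta_t=v,\qquad \br v_t=\Big(\frac{v_x}{\eta_x}+\frac{\br^\gamma}{\e^2}(1-\eta_x^{-\gamma})\Big)_x,\qquad x\in I,\ t>0,\\
&v(0,t)=v_x(1,t)=0,\qquad (\eta,v)|_{t=0}=(\eta_0,v_0).
\end{aligned}\right.
\end{equation}
Set
\[
H=L^2(I,\br\,dx),\qquad V=\{f\in H^1(I):f(0)=0\},\qquad X_T=C([0,T];H)\cap L^2(0,T;V).
\]
A \emph{strong solution} on $[0,T]$ is a solution with $\eta,v\in L^\infty(0,T;H^2)$, $\eta_x^{-1}$ bounded, and $v_t\in L^\infty(0,T;H)\cap L^2(0,T;H^1)$. We use two sets of assumptions on the data.

\begin{itemize}
\item[(A1)] $\eta_0,v_0\in H^2$, $\min\eta_{0x}>0$, $\eta_0(0)=v_0(0)=v_{0x}(1)=0$, and for some $h_1\in H$,
\[
\br h_1=\Big(\frac{v_{0x}}{\eta_{0x}}+\frac{\br^\gamma}{\e^2}(1-\eta_{0x}^{-\gamma})\Big)_x.
\]
\item[(A2)] In addition, $\gamma<3$, $\eta_0,v_0\in H^3$, $h_1\in H^2$, $h_1(0)=h_{1x}(1)=0$, and for some $h_2\in H$,
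\[
\br h_2=\Big(\frac{h_{1x}}{\eta_{0x}}-\frac{v_{0x}^2}{\eta_{0x}^2}+\frac{\gamma\br^\gamma v_{0x}}{\e^2\eta_{0x}^{\gamma+1}}\Big)_x.
\]
\end{itemize}
Thus $h_1$ and $h_2$ are the initial values of $v_t$ and $v_{tt}$. For $\alpha>0$, define
\begin{align*}
\fE_L(t)={}&\int\Big[\br v^2+\e^2v_x^2+\e^4\br v_t^2+\big(\br^{1-\gamma+\alpha}+\e^{-2}\br^\gamma\big)(\eta_x-1)^2\Big]\\
&+\int\big(\br^{\gamma-1+\alpha}+\e^2(1+t)^{-\theta}\big)\eta_{xx}^2+\|\eta_x\|_\infty+\|\eta_x^{-1}\|_\infty,\\
\fE(t)={}&\fE_L(t)+\int\Big[\e^8\br v_{tt}^2+\big(\e^2\br^{3\gamma-3+\alpha}+\e^8(1+t)^{-3\theta}\big)\eta_{xxx}^2\Big].
\end{align*}
Note that $\fE_L\ge2$. The physical energy is
\[
E(t)=\int\Big[\frac12\br v^2+\frac{\br^\gamma}{\e^2}G(\eta_x)\Big],\qquad G(J)=\int_1^J(1-z^{-\gamma})\,dz\ge0.
\]
Given constants with $E(0)\le\mathfrak e_0$ and $D_0^{-1}\le\eta_{0x}\le D_0$, put $\bar Q=D_0^2\exp(4\sqrt{M\mathfrak e_0})$. If $\fE_L(0)$ is bounded independently of $\e$, then $\bar Q$ can be chosen independently of $\e$.

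\begin{thm}[Local existence and regularity]\label{local}
{\rm(i)} Under {\rm(A1)}, problem \eqref{lag} has a strong solution for a time that depends only on $\gamma$, $\e$ and an upper bound for $\|\log\eta_{0x}\|_\infty+\|h_1\|_H$. A strong solution on any interval $[0,T]$ is unique and satisfies $\eta\in C^1([0,T];H^2)$ and $v_t\in X_T$.

{\rm(ii)} Under {\rm(A2)}, it also satisfies $\eta\in C^1([0,T];H^3)$, $v_{tx}\in C(\bar I\times[0,T])$ and $v_{tt}\in X_T$. In particular, it is classical.
\end{thm}

The main theorem is the following.

\begin{thm}[Uniform estimates and global existence]\label{main}
Let $\gamma>1$, $\alpha>0$ and $0<b<\theta$. There is $C=C(\gamma,\alpha,b)$ such that the following holds with $K=C\exp(C\bar Q^2)$, for all $\e\in(0,1]$ and $t\ge0$.

{\rm(i)} Under {\rm(A1)}, problem \eqref{lag} has a unique global strong solution. It satisfies
\begin{equation}\label{m1}
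\begin{split}
\fE_L(t)&+\int_0^t(1+s)^{1+b}\|v\|_{H^1}^2\,ds+\frac1{\e^2}\int_0^t\!\!\int\big(\br^{1+\alpha}+(1+s)^b\br^\gamma\big)(\eta_x-1)^2\,ds\\
&+\frac1{\e^2}\int_0^t\!\!\int\big(\br^{2\gamma-1+\alpha}+(1+s)\br^{3\gamma-1+\alpha}\big)\eta_{xx}^2\,ds\le K\fE_L(0)
\end{split}
\end{equation}
and the decay estimate
\begin{equation}\label{m2}
\begin{split}
(1+t)^{2b}\|\eta-x\|_\infty^2&+(1+t)^{b+\min(2\theta,1)}\|\eta-x\|^2+(1+t)^b\|\eta_x-1\|^2\\
&+\e^4(1+t)^{1+b}\big(\|v_t\|_H^2+\|v_x\|_\infty^2\big)\le K\fE_L(0).
\end{split}
\end{equation}
If $\alpha\le1$, then also
\begin{equation}\label{m3}
\e^4(1+t)\|v_{xx}\|^2\le K\fE_L(0)^2.
\end{equation}

{\rm(ii)} Under {\rm(A2)}, the solution is classical, has the regularity of Theorem \ref{local}{\rm(ii)} for every $T$, and satisfies
\begin{gather}
\fE(t)+\int_0^t\!\!\int\br^{4\gamma-3+\alpha}\eta_{xxx}^2\,ds\le K\fE(0)^2,\label{m4}\\
\e^8(1+t)^{1+b}\big(\|v_{tt}\|_H^2+\|v_{tx}\|_\infty^2\big)\le K\fE(0)^2.\label{m5}
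\end{gather}
\end{thm}

\begin{thm}[Singular limit]\label{limit}
Let $(\eta^\e,v^\e)$ be the solutions for data that satisfy {\rm(A1)} and $\fE_L(0)\le C_0$, with $C_0$ independent of $\e$. As $\e\to0$,
\[
\sup_{t\ge0}\big(\|\eta^\e-x\|_{H^1}+|\Gamma^\e(t)-1|\big)\to0,\qquad v^\e\rightharpoonup0\ \text{ in }L^2(0,\infty;H^1).
\]
Moreover, $\rho^\e(\eta^\e(x,t),t)\to\br(x)$ uniformly on $I\times[0,\infty)$.
\end{thm}

\begin{rmk}
Taking $b$ close to $\theta$ gives the estimates of \cite[Theorem 2.2]{Ou}, with the same form of the constant. There, part (ii) requires $\gamma<3/2$, the initial energies appear with powers $3$ and $10$, and the decay exponents of $\|\eta-x\|_\infty^2$ and $\|v_{xx}\|^2$ are $\theta+\min(\theta,\frac12)-\alpha$ and $\min(\theta,1-\theta)-\alpha$. Theorem \ref{limit} corresponds to \cite[Theorem 2.6]{Ou}. We do not discuss the corollary of \cite{Ou} on well-prepared data.
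\end{rmk}

\begin{rmk}\label{corr}
Three statements in \cite{Ou} are false if read literally, as the appendix shows, and appear above in corrected form.
\begin{itemize}
\item[(a)] The time factor in $\fE_L$ is printed there as $(1+t)^{-\theta+\alpha}$, whereas \cite[Lemma 4.8]{Ou} gives $(1+t)^{-\theta-\alpha}$. Our factor $(1+t)^{-\theta}$ is the best possible power.
\item[(b)] The bound for $v_{xx}$ fails if the exponent $\alpha$ in $\fE_L(0)$ exceeds $1$. The proof in \cite{Ou} takes this exponent smaller than $\min(\theta,1-\theta)$.
\item[(c)] Theorem 2.6 of \cite{Ou} also asserts that $v^\e\to0$ almost everywhere. For ill-prepared data, the convergence of the velocity is in general only weak.
\end{itemize}
\end{rmk}

\section{Preliminaries}

Put
\[
P=\br^\gamma=\int_x^1\br\,dy,\qquad \sigma=\theta(1-x),\qquad k=\frac P{\e^2},\qquad \cM f=\int_x^1\br f\,dy.
\]
Then $\sigma=P^\theta$, $\br=P^{1-\theta}$, $P\le M<1$ and $P\le k$. For $f\in H$ and $\varphi\in V$,
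\begin{equation}\label{elem}
(f,\varphi)_H=\int(\cM f)\varphi_x,\quad |\cM f|\le P^{1/2}\|f\|_H,\quad \|\varphi\|_H\le\|\varphi\|_\infty\le\|\varphi_x\|,\quad |\cM\varphi|\le P\|\varphi_x\|.
\end{equation}
For a strong solution, let
\[
J=\eta_x,\qquad w=\log J,\qquad \pi(w)=1-e^{-\gamma w},
\]
so that $w_t=v_x/J$ and $w_{tt}=v_{tx}/J-w_t^2$. The momentum equation and the boundary condition at $x=1$ are together equivalent to
\begin{equation}\label{ode}
w_t+k\pi(w)+\cM v_t=0.
\end{equation}
Its time derivative is
\begin{equation}\label{acc}
(\cM v_t)_t+\frac{v_{tx}}J+g=0,\qquad g:=\big(k\pi'(w)-w_t\big)w_t.
\end{equation}
The compatibility conditions in (A1) and (A2) say that \eqref{ode} and \eqref{acc} hold at $t=0$ with $v_t=h_1$ and $v_{tt}=h_2$.

\begin{lem}[J.-L.\ Lions]\label{lions}
Let $J$ be a measurable function on $I\times(0,T)$ lying between two positive constants, let $F\in L^2(I\times(0,T))$, and let $f_0\in H$. There is exactly one $f\in L^2(0,T;V)$ with
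\begin{equation}\label{lin}
(\cM f)_t+\frac{f_x}J+F=0,\qquad \cM f|_{t=0}=\cM f_0.
\end{equation}
It belongs to $X_T$, and
\begin{equation}\label{linen}
\frac d{dt}\|f\|_H^2+\int\frac{f_x^2}J\le\int JF^2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{elem}, the equation means $\frac d{dt}(f,\varphi)_H+\int J^{-1}f_x\varphi_x=-\int F\varphi_x$ for all $\varphi\in V$. The embedding $V\subset H$ is continuous and dense, and the bilinear form is measurable in $t$ and uniformly bounded and coercive on $V$. Under these conditions Lions' theorem (\cite[Chapter 3, Section 4]{LM}, \cite[Theorem 10.9]{Br}) gives a unique solution in $L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H)$. In this class $\frac12\frac d{dt}\|f\|_H^2=\langle f_t,f\rangle$, and Young's inequality gives \eqref{linen}.
\end{proof}

\begin{lem}[The weight]\label{weight}
For $0<b<\theta$ and $0<\delta\le1$, let
\[
\tau=1+\delta t,\qquad \phi=P^{-b}(1+\delta Pt)^{1+b}.
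\]
Then $\int P^{-b}<\infty$, and
\begin{gather}
0\le\phi_t\le2\delta P\phi,\qquad P\phi\le\br\,\tau^{1+b},\label{up}\\
\phi\ge P^{\lambda-b}\tau^\lambda\qquad\text{for }0\le\lambda\le1+b.\label{low}
\end{gather}
\end{lem}

\begin{proof}
Use $P^{-b}=\sigma^{-b/\theta}$, $P^{1-b}\le\br$ and $\max(1,P\tau)\le1+\delta Pt\le\tau$.
\end{proof}

Finally, let $\mu=\min(1,(1+t)P)$. Changing variables by $|dx|=P^{\theta-1}dP$ and splitting the integrals at $P=(1+t)^{-1}$, we find
\begin{equation}\label{mu}
\int\frac{\mu}{\sigma^2}\le C(1+t)^\theta,\qquad\text{and}\qquad \int\frac{\mu^2}{\sigma^4}\le C(1+t)^{3\theta}\quad\text{if }\theta<\frac23.
\end{equation}
The condition $\theta<2/3$ is the same as $\gamma<3$.

\section{Uniform estimates for ill-prepared initial data}

Let $(\eta,v)$ be a strong solution on some interval $[0,T]$. The regularity in Theorem \ref{local} justifies all the computations below. The letter $K$ denotes constants of the form $C\exp(C\bar Q^2)$ with $C=C(\gamma,\alpha,b)$. We write $a\ls a'$ for $a\le Ka'$, and $a\sim a'$ for $a\ls a'\ls a$. Increasing $b$ strengthens Theorem \ref{main}, so we assume $b\ge\theta-\alpha/\gamma$. Then
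\begin{equation}\label{W}
W:=\br^{1-\gamma+\alpha}\le P^{-b}\le\phi.
\end{equation}

\subsection{Lower-order estimates and global strong solutions}

In this subsection $N=\fE_L(0)$. We also put $m=\cM v$ and $D=\int v_x^2/J=\int Jw_t^2$.

\begin{lem}[Energy and Jacobian]\label{basic}
We have $E'=-D$ and $\bar Q^{-1}\le J\le\bar Q$.
\end{lem}

\begin{proof}
Multiplying \eqref{ode} by $v_x$ and integrating gives $E'=-D$. Hence $|m|\le\bar m:=\sqrt{2M\mathfrak e_0}$ by \eqref{elem}. For fixed $x$, \eqref{ode} reads $(w+m)_t=-k\pi(w)$. Whenever $|w+m|>\bar m$, the numbers $w+m$, $w$ and $\pi(w)$ have the same sign, so $|w+m|$ does not increase. Therefore $|w+m|\le\log D_0+\bar m$, and $|w|\le\log D_0+2\bar m\le\log\bar Q$.
\end{proof}

From now on we use freely that $w$, $\pi'(w)$ and $\pi''(w)$ are bounded by $K$, that $e^{2\mathfrak e_0}\ls1$, and that
\[
(J-1)^2\sim G(J)\sim w\pi(w)\sim w^2,\qquad D\sim\|v_x\|^2,\qquad \pi'(w)\ge c:=\bar Q^{-\gamma}.
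\]
The next lemma is the source of all the decay.

\begin{lem}[Lyapunov functional]\label{lyap}
There is $\delta\sim1$ with $\delta\le c/4$ such that
\begin{equation}\label{zero}
\tau^{1+b}E+\int\phi w^2+\int_0^t\Big(\tau^{1+b}D+\tau^bE+\int k\phi w^2\Big)ds\ls1.
\end{equation}
\end{lem}

\begin{proof}
Let $S=\int k\phi w^2$ and $\Theta=\int\phi(\frac12w^2+mw)$. Multiplying \eqref{ode} by $\phi w$ gives
\[
\Theta'+\int k\phi w\pi(w)=\int\phi mw_t+\int\phi_t\big(\tfrac12w^2+mw\big).
\]
By \eqref{up} and $|m|\le P\|v_x\|$,
\[
\phi|m|\le\tau^{1+b}\|v_x\|,\qquad \phi_t\big(\tfrac12w^2+mw\big)\le2\delta P\phi(w^2+m^2)\le2\delta k\phi w^2+2\tau^{1+b}\|v_x\|^2.
\]
Also $E\ls D+\int kw^2$, and $\tau^b\le\phi$ by \eqref{low}. So there is a constant $A$ independent of $\delta$, with $c^{-1}\le A\ls1$, such that
\[
\Theta'+(A^{-1}-2\delta)S\le A\tau^{1+b}D,\qquad \tau^bE\le A(\tau^{1+b}D+S).
\]
Take $\delta=1/(20A^3)$ and $\mathcal L=4A\tau^{1+b}E+\Theta$. Since $(\tau^{1+b}E)'\le-\tau^{1+b}D+2\delta\tau^bE$, we obtain
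\[
\mathcal L'+\tau^{1+b}D+\frac S{2A}\le0.
\]
Moreover $\phi m^2\le P\phi\|v\|_H^2\le2\tau^{1+b}E$, so $\mathcal L\ge\tau^{1+b}E+\frac14\int\phi w^2$. Finally $\mathcal L(0)\ls1$, because $w$ and $m$ are bounded and $P^{-b}$ is integrable. Integration in time proves \eqref{zero}.
\end{proof}

We fix this $\delta$, so that $\tau\sim1+t$.

\begin{lem}[Two linear estimates]\label{two}
{\rm(a)} If $f$ solves \eqref{lin} with $J=\eta_x$, then
\begin{equation}\label{par}
\tau^{1+b}\|f\|_H^2+\frac1{2\bar Q}\int_0^t\tau^{1+b}\|f_x\|^2ds\le\|f_0\|_H^2+\int_0^t\tau^{1+b}\!\int JF^2\,ds.
\end{equation}
{\rm(b)} Fix $x\in I$. If $q_t+k\pi'(w)q=kf$, then for both $\Phi=\phi$ and $\Phi=1$,
\begin{gather}
\Phi q^2+\int_0^tk\Phi q^2\,ds\ls\Phi(0)q(0)^2+\int_0^tk\Phi f^2\,ds,\label{rel}\\
|q(t)|\le e^{-ckt}|q(0)|+\int_0^tke^{-ck(t-s)}|f(s)|\,ds.\label{duh}
\end{gather}
\end{lem}

\begin{proof}
For (a), multiply \eqref{linen} by $\tau^{1+b}$ and use $2\delta\|f\|_H^2\le\|f_x\|^2/(2\bar Q)$. For \eqref{rel}, multiply $(q^2)_t+ckq^2\le kf^2/c$ by $\Phi$ and use $\Phi_t\le ck\Phi/2$. Duhamel's formula gives \eqref{duh}.
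\end{proof}

\begin{lem}[Acceleration]\label{time}
We have
\begin{gather}
\tau^{1+b}\big(\e^4\|v_t\|_H^2+\e^2\|v_x\|^2\big)+\int_0^t\tau^{1+b}\big(\e^4\|v_{tx}\|^2+\e^2\|v_t\|_H^2\big)ds\ls N,\label{vt}\\
\e^2|w_t|\ls P|w|+(NP\tau^{-1-b})^{1/2}\ls N^{1/2}.\label{wt}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{ode}, $k\pi'-w_t=k(\pi'+\pi)+\cM v_t$, so $\int Jg^2\le(K\e^{-4}+2\|v_t\|_H^2)D$. Apply \eqref{par} to $f=\e^2v_t$, using \eqref{acc}. By \eqref{zero}, its left side $y$ satisfies $y(t)\le KN+2\int_0^tDy\,ds$. Gronwall's inequality gives $y\le KNe^{2\mathfrak e_0}\ls N$. This bounds the two terms with $\e^4$ in \eqref{vt}, and \eqref{wt} then follows from \eqref{ode}.

Next, multiply \eqref{ode} by $v_{tx}$ and integrate. With $B=\frac12D+\int k\pi(w)v_x$, this gives
\[
B'+\|v_t\|_H^2=\int\big(k\pi'-\tfrac12w_t\big)Jw_t^2\ls\e^{-2}ND.
\]
Since $\e^2k\le1$, Young's inequality gives $\e^2|B-\frac12D|\le\frac14\e^2D+KE$. Multiply the last display by $\e^2\tau^{1+b}$, integrate in time and use \eqref{zero}. This bounds the two remaining terms in \eqref{vt}.
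\end{proof}

Differentiating \eqref{ode} in $x$ gives
\begin{equation}\label{wx}
w_{xt}+k\pi'(w)w_x=\e^{-2}\br f_1,\qquad f_1:=\pi(w)+\e^2v_t.
\end{equation}
Because $\sigma\br=P$, the function $q_1:=\sigma w_x$ solves the ODE of Lemma \ref{two}(b) with $f=f_1$.

\begin{lem}[Gradient of the Jacobian]\label{space}
We have
\begin{gather}
\int\big[W(1+P\tau)+\e^2P\tau^{1+b}\big]q_1^2+\int_0^t\!\!\int kW(1+P\tau)q_1^2\,ds\ls N,\label{q1}\\
\e^2q_1^2\ls\e^2e^{-2ckt}q_1(0)^2+N\mu\qquad\text{for a.e. }x.\label{q1p}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{up}, \eqref{zero} and \eqref{vt},
\[
\int_0^t\!\!\int k\phi f_1^2\,ds\ls\int_0^t\Big(\int k\phi w^2+\e^2\tau^{1+b}\|v_t\|_H^2\Big)ds\ls N.
\]
Multiply \eqref{rel}, with $\Phi=\phi$, by $\omega=WP^b+\e^2\le2$ and integrate in $x$. The initial term is at most $\int(\br^{\gamma-1+\alpha}+\e^2)w_x(0)^2\ls N$. By \eqref{low} with $\lambda=0$, $1$ and $1+b$, we have $W(1+P\tau)+\e^2P\tau^{1+b}\le2\omega\phi$. This proves \eqref{q1}.

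Since $|f_1|\ls1+\e^2\|v_{tx}\|$, we get from \eqref{duh}, the Cauchy--Schwarz inequality in time and \eqref{vt} that
\[
|q_1|\ls e^{-ckt}|q_1(0)|+\min(1,kt)+(kN)^{1/2}.
\]
This implies \eqref{q1p}, because $\e^2\min(1,kt)\le\mu$ and $\e^2k=P\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
At each time $t$ the solution satisfies (A1) with $h_1=v_t(t)$. Lemmas \ref{basic} and \ref{time} bound $\|w\|_\infty+\|v_t\|_H$ independently of $t$. Theorem \ref{local} therefore extends the solution by steps of a fixed length, and it is global and unique.

Dividing \eqref{q1p} by $\sigma^2$ and using \eqref{mu} gives $\e^2\|\eta_{xx}\|^2\ls N(1+t)^\theta$. The other terms of \eqref{m1} are contained in Lemma \ref{basic}, \eqref{zero}, \eqref{vt} and \eqref{q1}, because $W+\tau^b\le2\phi$ and $Wq_1^2\sim\br^{\gamma-1+\alpha}\eta_{xx}^2$.

Since $\eta(0,t)=0$, we have $\|\eta-x\|_\infty\le\int|J-1|$ and $\|\eta-x\|^2=2\int(1-x)(\eta-x)(J-1)$. By the Cauchy--Schwarz inequality,
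\[
\|\eta-x\|_\infty^2\ls\int P^bw^2,\qquad \|\eta-x\|^2\ls\int P^{2\theta}w^2.
\]
The first three terms of \eqref{m2} are thus bounded by \eqref{zero} and \eqref{low}, with $\lambda=2b$, $b+\min(2\theta,1)$ and $b$ respectively. Next, $(Pw)_x=\br(q_1-w)$ and $P(1)=0$, so
\[
\|Pw\|_\infty^2\le2\int P|w|\,(|w|+|q_1|)\ls E+\e^2\int Pq_1^2\ls N\tau^{-1-b}.
\]
Together with \eqref{wt} and \eqref{vt}, this completes \eqref{m2}.

Finally, $v_x=Jw_t$ and \eqref{wx} give
\begin{equation}\label{vxx}
\e^2v_{xx}=J\big[(\e^2w_t-P\pi')w_x+\br f_1\big].
\end{equation}
By \eqref{wt},
\[
\e^4\tau v_{xx}^2\ls NP(1+P\tau)w_x^2+\tau\br^2w^2+\e^4\tau\br v_t^2.
\]
If $\alpha\le1$, then $P\le W\sigma^2$ and $\tau\br^2\le\tau PW\le\tau P^{1-b}\le\phi$. So \eqref{m3} follows from \eqref{q1}, \eqref{zero} and \eqref{vt}.
\end{proof}

\subsection{Higher-order estimates and global classical solutions}

Assume (A2), and let now $N=\fE(0)$. The preceding estimates remain true with this larger $N$. We apply each part of Lemma \ref{two} once more.

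\begin{lem}\label{time2}
Estimate \eqref{m5} holds.
\end{lem}

\begin{proof}
By \eqref{acc}, $v_{tt}$ solves \eqref{lin} with $f_0=h_2$ and
\[
F=g_t-\frac{w_tv_{tx}}J=(k\pi'-2w_t)\Big(\frac{v_{tx}}J-w_t^2\Big)+k\pi''w_t^2-\frac{w_tv_{tx}}J.
\]
Since $\e^2(k+|w_t|)\ls N^{1/2}$, we have $\e^8F^2\ls N\e^4v_{tx}^2+N^2v_x^2$. Hence \eqref{par}, \eqref{vt} and \eqref{zero} give $\e^8\tau^{1+b}\|v_{tt}\|_H^2\ls N^2$. By \eqref{acc}, $\e^8v_{tx}^2\ls\e^8\|v_{tt}\|_H^2+N\e^4v_x^2$, and \eqref{m2} finishes the proof.
\end{proof}

\begin{lem}\label{space2}
With $\Omega=W\sigma^4=\br^{3\gamma-3+\alpha}$, we have
\[
\e^2\int\Omega J_{xx}^2+\int_0^t\!\!\int P\Omega J_{xx}^2\,ds\ls N^2,\qquad \e^8\|J_{xx}\|^2\ls N^2(1+t)^{3\theta}.
\]
\end{lem}

\begin{proof}
Let $q_2=\sigma^2w_{xx}$, so that $\sigma^2J_{xx}=J(q_2+q_1^2)$. Differentiate \eqref{wx} and use $\sigma\br_x=-\br/\gamma$. This shows that $q_2$ solves the ODE of Lemma \ref{two}(b) with source
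\[
f_2=2\pi'q_1-\pi''q_1^2+\e^2\sigma v_{tx}-f_1/\gamma.
\]

We first bound the quadratic term. Write $J_0=\eta_{0x}$. Integration by parts gives
\[
\int\Omega J_{0x}^4=-\int\big(J_0-J_0|_{x=0}\big)(\Omega J_{0x}^3)_x\ls\int\Omega J_{0x}^2\big(|J_{0xx}|+\sigma^{-1}|J_{0x}|\big).
\]
By the Cauchy--Schwarz inequality, $\e^2\int\Omega J_{0x}^4\ls N$, and so $\e^2\int W\big(q_1(0)^4+q_2(0)^2\big)\ls N$. Multiplying \eqref{q1p} by $q_1^2$ and using Young's inequality gives $\e^2q_1^4\ls\e^2e^{-4ckt}q_1(0)^4+Nq_1^2$. Since $P=\e^2k$, it follows from \eqref{q1} that
\begin{equation}\label{quart}
\e^2\int Wq_1^4+\int_0^t\!\!\int PWq_1^4\,ds\ls N^2.
\end{equation}
By \eqref{W} and $PW\le1$,
\[
PWf_2^2\ls PWq_1^4+kWq_1^2+k\phi w^2+\e^4(v_t^2+v_{tx}^2).
\]
The space-time integral of the right side is $\ls N^2$, by \eqref{quart}, \eqref{q1}, \eqref{zero} and \eqref{vt}. Multiplying \eqref{rel}, with $\Phi=1$, by $\e^2W$ and integrating therefore gives $\e^2\int Wq_2^2+\int_0^t\!\int PWq_2^2\,ds\ls N^2$. With \eqref{quart}, this is the first assertion.

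By \eqref{q1p} and \eqref{m5}, $\e^2|f_2|\ls\e^2q_1(0)^2+N$. So \eqref{duh}, $\e^2\min(1,kt)\le\mu$ and \eqref{q1p} give
\[
\e^4(|q_2|+q_1^2)\ls\e^4\big(|q_2(0)|+q_1(0)^2\big)+N\mu.
\]
Dividing by $\sigma^2$, we obtain $\e^4|J_{xx}|\ls\e^4(|J_{0xx}|+J_{0x}^2)+N\mu\sigma^{-2}$. The second assertion follows from \eqref{mu} and $\e^8\int J_{0x}^4\ls\e^8\|J_{0x}\|^3\|J_{0x}\|_{H^1}\ls N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Theorem \ref{local}(ii) gives the regularity. Estimate \eqref{m5} is Lemma \ref{time2}, and \eqref{m4} follows from \eqref{m1}, \eqref{m5} and Lemma \ref{space2}.
\end{proof}

\section{Singular limit}

\begin{proof}[Proof of Theorem \ref{limit}]
Fix $a<1$. By \eqref{m1}, $J^\e-1$ is $O(\e)$ in $L^2(0,a)$ and bounded in $H^1(0,a)$, uniformly in $t$. Hence $J^\e\to1$ uniformly on $[0,a]\times[0,\infty)$. Since $\bar Q^{-1}\le J^\e\le\bar Q$ and $\br(1)=0$, letting $a\to1$ shows that $\sup_t\|J^\e-1\|\to0$ and that $\br/J^\e\to\br$ uniformly. The claims on $\eta^\e$ and $\Gamma^\e$ follow from $\|\eta^\e-x\|_\infty\le\|J^\e-1\|$. Finally, $v^\e=(\eta^\e-x)_t$ tends to zero in distributions and is bounded in $L^2(0,\infty;H^1)$, so it tends to zero weakly in that space.
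\end{proof}

\section{Local existence}

This section uses nothing from Sections 4 and 5, and its constants may depend on $\e$.

\begin{proof}[Proof of Theorem \ref{local}{\rm(i)}]
Let $R\ge1+\|\log\eta_{0x}\|_\infty+\|h_1\|_H$ and $T\le1$. Let $\mathcal B$ be the closed ball of radius $R$ in $C([0,T];H)$, whose norm we denote by $|\cdot|_T$. Below, $C=C(\gamma,\e,R)$.

Given $\psi\in\mathcal B$, define $w$ by
\begin{equation}\label{fix}
w_t+k\pi(w)+\cM\psi=0,\qquad w(0)=\log\eta_{0x}.
\end{equation}
In terms of $Y=e^{\gamma w}$, this is the linear equation
\begin{equation}\label{Y}
Y_t+\gamma(k+\cM\psi)Y=\gamma k.
\end{equation}
Since $0\le k\le\e^{-2}$ and $|\cM\psi|\le R$, its solution satisfies $C^{-1}\le Y\le C$. So $w$ exists on $[0,T]$ and $|w|+|w_t|\le C$. The coefficients of \eqref{Y} are continuous in time with values in the Banach algebra $H^1$. Hence $Y$ and $J:=e^w$ belong to $C^1([0,T];H^1)$.

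Put $g=(k\pi'(w)-w_t)w_t$, and let $\tilde\psi\in X_T$ solve \eqref{lin} with $F=g$ and $f_0=h_1$. By \eqref{linen},
\[
|\tilde\psi|_T^2\le\|h_1\|_H^2+CT,\qquad \int_0^T\|\tilde\psi_x\|^2dt\le C.
\]
For $\psi_1,\psi_2\in\mathcal B$, let $\Delta$ denote the difference of corresponding quantities. By \eqref{fix}, $|\Delta w_t|\le C|\Delta w|+|\Delta\psi|_T$. Hence $|\Delta w|\le CT|\Delta\psi|_T$ and $|\Delta g|\le C|\Delta\psi|_T$. The function $\Delta\tilde\psi$ solves \eqref{lin} with $J=J_1$, $F=\Delta g+\tilde\psi_{2x}\Delta(J^{-1})$ and zero initial value. Therefore
\[
|\Delta\tilde\psi|_T^2\le CT|\Delta\psi|_T^2.
\]
For small $T=T(\gamma,\e,R)$, the map $\psi\mapsto\tilde\psi$ is thus a contraction of $\mathcal B$.

Let $\psi\in X_T$ be its fixed point. Differentiating \eqref{fix} in time and using \eqref{lin} gives $w_{tt}+w_t^2=\psi_x/J$, that is, $J_{tt}=\psi_x$. Define $\eta=\int_0^xJ\,dy\in C^1([0,T];H^2)$ and $v=\eta_t$. Then $v_t=\psi$, so \eqref{fix} is \eqref{ode}. By (A1) and \eqref{fix}, $J_t=v_{0x}$ at $t=0$, so $(\eta,v)$ has the prescribed initial values. It is therefore a strong solution.

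Conversely, for any strong solution, $v_t$ solves \eqref{lin} with $F=g$ and $f_0=h_1$, by \eqref{acc} and (A1). By Lemma \ref{lions} it lies in $X_T$ and is a fixed point of the same map, and \eqref{Y} gives $\eta\in C^1([0,T];H^2)$. Given two strong solutions, we take $R$ large enough for both and apply the contraction on successive short intervals. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}{\rm(ii)}]
For a strong solution on $[0,T]$, the function $(J^{-1})_t$ is bounded and $g_t\in L^2(I\times(0,T))$. Consider the linear problem
\[
(\cM\chi)_t+\frac{\chi_x}J+(J^{-1})_t\Big(h_{1x}+\int_0^t\chi_x\,ds\Big)+g_t=0,\qquad \chi(0)=h_2.
\]
We solve it in $X_T$ by iterating Lemma \ref{lions}, with the previous iterate in the time integral. By \eqref{linen}, the squared $X_t$-norms $d_n(t)$ of the successive differences satisfy $d_{n+1}(t)\le C\int_0^td_n\,ds$, so the iteration converges.

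Let $f=h_1+\int_0^t\chi\,ds$. The equation for $\chi$ says that $(\cM f)_t+f_x/J+g$ is constant in time, and by (A2) it vanishes at $t=0$. Uniqueness in Lemma \ref{lions} gives $f=v_t$. Thus $v_{tt}=\chi\in X_T$ and $v_t\in C([0,T];V)$, and $v_{tx}=-J(\cM v_{tt}+g)$ is continuous on $\bar I\times[0,T]$.

Since $\gamma<3$, we have $\br\in H^1$. So the coefficients of \eqref{Y}, with $\psi=v_t$, are continuous in time with values in the Banach algebra $H^2$. As $Y(0)\in H^2$, we conclude that $J\in C^1([0,T];H^2)$.
\end{proof}

\appendix
\section{The three corrections in Remark \ref{corr}}

\noindent{\bf(a) Growth of $\eta_{xx}$.}
Fix $\e$. Take a smooth positive $J_0$ with $J_0(1)\ne1$, let $h_1=0$, and define $v_0\in V$ by \eqref{ode} at $t=0$. Since $v_x(1,t)=0$, we have $J(1,t)=J_0(1)$, and so
\[
(J_0(1)-1)^2\le\|J-1\|^2+2\|J-1\|\,\|J_x\|.
\]
By \eqref{m2}, $\liminf_{t\to\infty}t^{-b}\|\eta_{xx}\|^2>0$ for every $b<\theta$. Hence $(1+t)^{-\theta+\alpha}\|\eta_{xx}\|^2$ is unbounded for every $\alpha>0$.

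\medskip
\noindent{\bf(b) The bound for $v_{xx}$ when $\alpha>1$.}
As $\fE_L(0)$ decreases with $\alpha$, we may assume $1<\alpha\le\gamma$. Fix $0\ne\zeta\in C_c^\infty(1,2)$. For small $r>0$, let
\[
\e^2=r^{1+\theta},\qquad h_1=\e^{-2}r^{-1/2}\zeta'(P/r),\qquad \log J_0=n^{-1}r^{-\theta-\alpha/(2\gamma)}\zeta(P/r)\sin nx.
\]
Then $\e^2\cM h_1=r^{1/2}\zeta(P/r)$. Define $v_0\in V$ by \eqref{ode} at $t=0$. The functions $h_1$, $J_0-1$ and $v_{0x}$ are supported in the layer $r\le P\le2r$, whose length is of order $r^\theta$. As $n\to\infty$, $J_0\to1$ uniformly, while $\|J_{0x}\|^2$ tends to a constant multiple of $r^{-\theta-\alpha/\gamma}$. For large $n=n(r)$ we have $|v_{0x}|\le C\e^{-2}r^{1/2}$ and $|v_0|\le Cr^{-1/2}$, and $v_0=0$ where $P\ge2r$. It follows that $\fE_L(0)$ and $\bar Q$ stay bounded as $r\to0$.

In \eqref{vxx} at $t=0$, however, the coefficient of $w_x$ is $-r^{1/2}\zeta(P/r)+O(r)$, and $\|\br f_1\|$ is bounded. So $\e^4\|v_{0xx}\|^2$ is of order $r^{(1-\alpha)/\gamma}$, which tends to infinity.

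\medskip
\noindent{\bf(c) Acoustic oscillations.}
Let $\nu=1/(\gamma-1)$, let $j$ be a positive zero of the Bessel function $\mathsf J_\nu$, and put $\varphi=(1-x)^{-\nu/2}\mathsf J_\nu(j\sqrt{1-x})$. This function is smooth on $\bar I$, vanishes at $0$, and satisfies $-\gamma(P\varphi_x)_x=\kappa^2\br\varphi$ with $\kappa=\frac j2\sqrt{\gamma-1}$. Take $\eta_0=x$ and a fixed $v_0\in C_c^\infty(I)$ with $a_0:=(v_0,\varphi)_H\ne0$. These data satisfy the hypotheses of Theorem \ref{limit}. Set
\[
Z=(v^\e,\varphi)_H+\frac i{\e\kappa}\int P\pi(w)\varphi_x.
\]
By \eqref{ode} and the equation for $\varphi$,
\[
Z'-\frac{i\kappa}\e Z=-\int w_t\varphi_x+\frac{i\gamma}{\e\kappa}\int P(J^{-\gamma-1}-1)v^\e_x\varphi_x.
\]
By Lemma \ref{basic}, the right side is bounded in $L^2(0,\infty)$ uniformly in $\e$. Therefore
\[
\big|(v^\e,\varphi)_H-a_0\cos(\kappa t/\e)\big|\le C\sqrt t.
\]
For small $T$, the norm of $v^\e$ in $L^1(I\times(0,T))$ thus stays away from zero as $\e\to0$. Since $v^\e$ is bounded in $L^2(I\times(0,T))$, Vitali's theorem excludes convergence to zero almost everywhere, even along a sequence.

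\begin{thebibliography}{99}
\bibitem{Br} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{DYZ} R. Duan, T. Yang and H. Zhao, The Vlasov--Poisson--Boltzmann system for soft potentials, \emph{Math. Models Methods Appl. Sci.} 23 (2013), 979--1028.

\bibitem{FMNS} E. Feireisl, J. M\'alek, A. Novotn\'y and I. Stra\v{s}kraba, Anelastic approximation as a singular limit of the compressible Navier--Stokes system, \emph{Comm. Partial Differential Equations} 33 (2008), 157--176.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

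\bibitem{LXZ} T. Luo, Z. Xin and H. Zeng, On nonlinear asymptotic stability of the Lane--Emden solutions for the viscous gaseous star problem, \emph{Adv. Math.} 291 (2016), 90--182.

\bibitem{Mas} N. Masmoudi, Rigorous derivation of the anelastic approximation, \emph{J. Math. Pures Appl.} 88 (2007), 230--240.

\bibitem{Ok} M. Okada, Free boundary value problems for the equation of one-dimensional motion of viscous gas, \emph{Japan J. Appl. Math.} 6 (1989), 161--177.

\bibitem{Ou} Y. Ou, Low Mach and low Froude number limit for vacuum free boundary problem of all-time classical solutions of one-dimensional compressible Navier--Stokes equations, \emph{SIAM J. Math. Anal.} 53 (2021), 3265--3305; arXiv:2004.04589.

\bibitem{OW} Y. Ou and P. Wang, The anelastic approximation and convergence rate for the compressible Navier--Stokes equations with ill-prepared data in bounded domains, arXiv:2611.02831.

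\bibitem{OZ} Y. Ou and H. Zeng, Global strong solutions to the vacuum free boundary problem for compressible Navier--Stokes equations with degenerate viscosity and gravity force, \emph{J. Differential Equations} 259 (2015), 6803--6829.

\bibitem{SZ} I. Stra\v{s}kraba and A. Zlotnik, On a decay rate for 1D-viscous compressible barotropic fluid equations, \emph{J. Evol. Equ.} 2 (2002), 69--96.

\bibitem{Ze} H. Zeng, Global-in-time smoothness of solutions to the vacuum free boundary problem for compressible isentropic Navier--Stokes equations, \emph{Nonlinearity} 28 (2015), 331--345.

\bibitem{Zl} A. A. Zlotnik, Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations, \emph{Differ. Equ.} 36 (2000), 701--716.

\bibitem{ZD} A. A. Zlotnik and B. Ducomet, Stabilization rate and stability for viscous compressible barotropic symmetric flows with free boundary for a general mass force, \emph{Sb. Math.} 196 (2005), 1745--1799.
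\end{thebibliography}

\end{document}
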